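# Bloch's formula, degree by degree and slope by slope

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $A$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with algebraically closed residue field $k$, fraction field $K$ and uniformizer $\pi$. Normalize the valuation by $v(\pi)=1$, and put $e=v(p)$. Write $\bar A$ for the ring of integers of $\bar K$, and $G^u$ for the upper ramification groups of $G=\mathrm{Gal}(\bar K/K)$. Fix a prime $\ell\ne p$. Étale cohomology has coefficients in $\mathbf Q_\ell$, and Tate twists are omitted. For an $\ell$-adic representation $V$ of $G$, we have
$$\mathrm{Sw}\,V=\int_0^\infty\dim (V/V^{G^u})\,du,\qquad \mathrm{dimtot}\,V=\dim V+\mathrm{Sw}\,V .$$

Let $X$ be a regular, projective, flat $A$-scheme of pure relative dimension $n$, with smooth generic fibre and special fibre $X_s$. Let $\Phi^i=H^i(X_s,\Phi\mathbf Q_\ell)$ be the cohomology of its vanishing cycles. In the form given in [Or], Bloch's conductor formula reads
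$$\sum_i(-1)^i\,\mathrm{dimtot}\,\Phi^i=(-1)^n\chi(X,\mathsf L\Lambda^{n+1}\Omega^1_{X/A}).\tag{0.1.1}$$
It was established by Bloch for curves [Bl], and by Kato and Saito when $(X_s)_{\rm red}$ has normal crossings [KS]. Orgogozo [Or] showed that it implies the Deligne–Milnor formula for isolated singularities [De]. Beraldo and Pippi have since proved both formulas in general [BP1, BP2].

Each of these formulas is a single equality of integers. It separates neither the cohomological degrees, nor the dimension from the Swan conductor. We prove one refinement that separates the degrees, and another that computes every ramification slope of an isolated singularity. The proofs do not use the results just quoted.

**0.2.** Suppose that $X=g^{-1}(0)$, where $g:P\to\mathbf A^1_A=\mathrm{Spec}\,A[t]$ is projective and flat, $P$ is smooth over $A$, and the generic fibre of $g\otimes k$ is smooth. Then $g$ is smooth over $U=\mathrm{Spec}\,A[t,1/\Delta]$, for some $\Delta\not\equiv0\pmod \pi$ with $\Delta(0)\neq0$. Put
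$$J^j=H^j\big(P,(\Omega^\bullet_{P/A},dg\wedge)\big)\otimes_{A[t]}A[[t]].$$
This module is killed by a power of $\Delta$. It is therefore finite over $A$, and $t$ is invertible on $J^j\otimes K$.

**0.3. Theorem.** *In the situation of 0.2, for every $i$,*
$$\mathrm{dimtot}\,\Phi^i=v\big(\det(t\mid J^{i+1}\otimes K)\big).$$
*In particular, the left side does not depend on $\ell$.*

Let $\varepsilon^j$ be the length of the kernel of $t$ on $J^j$. It vanishes if and only if $J^j$ has no $\pi$-torsion.

**0.4. Corollary.** *For every $i$,*
$$\mathrm{length}\,H^{i-n}(X,\mathsf L\Lambda^{n+1}\Omega^1_{X/A})=\mathrm{dimtot}\,\Phi^i+\varepsilon^{i+1}+\varepsilon^{i+2}.$$
*In particular, this length bounds the Artin conductor of the single representation $H^i(X_{\bar K})$.*

The alternating sum of these equalities is (0.1.1).

**0.5.** Now let $(X,x)$ be any isolated singularity in the sense of [De]. Thus $X$ is regular, flat and of finite type over $A$, of relative dimension $n$, and smooth away from a closed point $x\in X_s$. Put
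$$\Phi=R^n\Phi(\mathbf Q_\ell)_x,\qquad T=\underline{\mathrm{Ext}}^1(\Omega^1_{X/A},\mathscr O_X)_x\simeq\bigoplus_jA/\pi^{m_j}.$$
Let $b=\dim\Phi$, and let $\beta_1\ge\dots\ge\beta_b$ be the numbers $1+s$, where $s$ runs through the slopes of $\Phi$. The Deligne–Milnor formula says that $\sum\beta_i=\sum m_j$.

Put $N=n+1$. By 3.1, the singularity has an equation $F\in A[x_1,\dots,x_N]$ of degree $D$ prime to $p$, whose reduction has a nonsingular leading form and no singular zero other than the origin. Choose such an $F$. Its Gauss–Manin system, with $\partial_t$ inverted, is
$$\mathscr G=\Omega^N_{K[x]}[y^{\pm1}]\big/(d+y\,dF\wedge)\,\Omega^{N-1}_{K[x]}[y^{\pm1}].$$
The Weyl algebra $\mathscr D=K[t]\langle\partial_t\rangle$ acts by $t=\partial_y+F$ and $\partial_t=-y$. Consider the formal solutions at $t=0$, taken modulo polynomials:
$$\mathrm{Sol}=\mathrm{Hom}_{\mathscr D}(\mathscr G,K[[t]]/K[t]).$$
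For $\rho\geq0$, let $\mathrm{Sol}_\rho$ be the subspace of solutions all of whose values converge on the open disc $v(t)>\rho$.

**0.6. Theorem.** *The space $\mathrm{Sol}$ has dimension $(D-1)^N$, and for every $\rho\ge0$,*
$$\mathrm{codim}\,\mathrm{Sol}_\rho=\#\{i:\beta_i>\rho\}.$$

So, in an adapted basis, exactly $b$ solutions fail to converge on the open unit disc, and their radii are $|\pi|^{\beta_1},\dots,|\pi|^{\beta_b}$. Differential forms thus determine the number of vanishing cycles and each of their slopes.

**0.7. Corollary.** *For every real $d\ge0$,*
$$\sum_j\min(m_j,d)\ \le\ \sum_i\min\Big(\beta_i,\ d+\frac e{p-1}\Big),$$
*with equality for large $d$. In particular, if $\pi^m$ kills $T$, with $m\geq1$, then $G^u$ acts trivially on $\Phi$ for $u>m-1+e/(p-1)$.*

The constant is optimal: for the equation $x^p-\pi$ we have $m=e+1$ and $\beta_i=1+pe/(p-1)$.

**0.8.** Several ingredients have antecedents.

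- The tubes of §1 are those of Abbes and Saito. For $n=0$, Proposition 1.1 is their description of the upper numbering [AS].
- Lemma 2.1 is an integrated form of the variation of the discriminant studied by Lütkebohmert [Lü] and Ramero [Ra].
- Theorem 0.3 is an arithmetic counterpart of the Barannikov–Kontsevich theorem [Sab], which its proof uses.
- In equal characteristic, the relation between slopes and radii of convergence is due to Crew, Matsuda and Tsuzuki (see [Ke]). For finite extensions and finite covers, see Xiao [Xi] and Bojković–Poineau [BoP].
- The reduction in 4.1 is that of Griffiths and Dwork. The last bound in 0.7 has the shape of Fontaine's bound for finite flat algebras [Fo].

Theorem 0.6 covers all isolated singularities, whereas Theorem 0.3 needs the family $g$. We do not know whether the inequality $\mathrm{dimtot}\,\Phi^i\le\mathrm{length}\,H^{i-n}(X,\mathsf L\Lambda^{n+1}\Omega^1_{X/A})$ holds for every $X$ as in 0.1.

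## 1. Thickened fibres

We work in the situation of 0.2. For rational $c>0$, let $B_c$ be the closed disc $v(t)\ge c$, and let $T_c=g^{-1}(B_c)$. Étale cohomology of rigid spaces is taken over the completion of $\bar K$.

**1.1. Proposition.**

1. *If $c<1$, specialization gives an isomorphism $H^*(X_s)\simeq H^*(T_c)$.*
2. *If $c>1$, restriction identifies $H^*(T_c)$ with $H^*(X_{\bar K})^{G^{c-1}}$.*

We prove the analogous statement for semistable schemes, and then descend along an alteration.

**1.2. Dilatations.** Fix $a\in\bar A$ with $v(a)=c$. Let $Z$ be a regular, $A$-flat closed subscheme of a smooth $A$-scheme $Q$, with ideal $I$. Put
$$Z^a=\mathrm{Spec}\,\mathscr O_{Q\otimes\bar A}[I/a].$$
If $I$ is locally generated by a regular sequence $(g_j)$, then $Z^a$ has equations $aw_j=g_j$. Its generic fibre is $Q_{\bar K}$, and its special fibre is a vector bundle $q:Z^a_s\to Z_s$. The equations $w_j=0$ define a closed immersion $\iota:Z_{\bar A}\to Z^a$. All this is defined over a finite extension of $A$, and $G$ acts on it because the ideal $a\bar A$ is stable.

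Write $\Psi$ for the nearby cycles of $\mathbf Q_\ell$, and set $H(Z^a)=H^*(Z^a_s,\Psi)$. On $Z_s$ we have equivariant morphisms
$$\mathbf Q_\ell\xrightarrow{\ \mathrm{sp}\ }Rq_*\Psi_{Z^a}\xrightarrow{\ \iota^*\ }\Psi_Z.\tag{1.2.1}$$
Étale locally, they do not depend on $Q$. Indeed, two embeddings are dominated by their product. A smooth morphism $Q'\to Q$ inducing the identity of $Z$ is, étale locally along $Z$, a projection $Q\times\mathbf A^r\to Q$ with $Z=Z\times0$. Passing to $Q'$ then replaces $Z^a$ by $Z^a\times\mathbf A^r$.

For $X\subset P$, the scheme $X^a$ is the base change of $g$ by $t=aw$. Hence $X^a_s=X_s\times\mathbf A^1$, and $H(X^a)=H^*(T_c)$ by the comparison of algebraic and analytic nearby cycles [Hu, §3.5].

**1.3. Lemma.** *Let $Y\subset Q$ be projective and strictly semistable over the integers of a finite extension $L$ of $K$. If $c<1$, then $H^*(Y_s)\simeq H(Y^a)$. If $c>1$, then $\iota^*$ identifies $H(Y^a)$ with $H^*(Y\otimes_A\bar K)^{G^{c-1}}$.*

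*Proof.* We compute (1.2.1) at a closed point. Let $E$ be the Eisenstein polynomial of a uniformizer $\pi_L$. By 1.2, we may work at the origin of the hypersurface $E(t_1\cdots t_m)=0$ of an affine space. Then $Y^a$ is the pullback of the curve $aw=E(z)$ by $z=t_1\cdots t_m$.

The normalization of this curve is covered by affine lines over $\bar A$, one for each disc of $\{v(E(z))\ge c\}$, with disjoint special fibres. Normalization is finite and does not change the generic fibre. We may therefore compute $Rq_*\Psi$ on the pullbacks of these lines.

Suppose $c<1$. There is one line, given by $z=\epsilon u$ with $v(\epsilon)=c/[L:K]$. Its pullback $t_1\cdots t_m=\epsilon u$ is stable under scaling of the $t_j$. So $Rq_*\Psi$ is equivariant for a contracting action of $\mathbf G_m$, and its stalk at the origin equals its global cohomology. The latter is the cohomology of the affinoid $\{|t_j|\le1,\ |t_1\cdots t_m|\le|\epsilon|\}$. Scaling by the closed unit disc contracts this affinoid to a point. Hence $\mathrm{sp}$ is an isomorphism.

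Suppose $c>1$, and put $\Gamma=G^{c-1}$. The discs correspond to the orbits of $\Gamma$ on $\Sigma=\mathrm{Hom}_K(L,\bar K)$ [AS, §3]. None contains $0$, since $v(E(0))=1$. The pullbacks therefore have equations
$$t_1\cdots t_m=\sigma(\pi_L)(1+\epsilon u),\qquad v(\epsilon)>0.$$
Near the special fibre, dividing $t_1$ by $1+\epsilon u$ identifies such a scheme with the product of a standard semistable scheme and $\mathbf A^1$.

Let $W=\mathbf Q_\ell^m/\mathbf Q_\ell$ be the span of the Kummer classes of the $t_j$. By the computation of semistable nearby cycles, $\iota^*$ is given on stalks in degree $j$ by
$$\bigoplus_{\Gamma\backslash\Sigma}\Lambda^jW\longrightarrow\bigoplus_\Sigma\Lambda^jW.$$
This map respects Kummer classes, so it is diagonal on each orbit. The group $\Gamma$ permutes the summands on the right and fixes the Kummer classes. Thus $R^jq_*\Psi_{Y^a}=(R^j\Psi_Y)^\Gamma$. Since $\Gamma$ is pro-$p$, taking invariants is exact, and the Leray spectral sequence gives the result. ∎

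**1.4. A transfer map.** Apply de Jong's theorem [dJ, 6.5] to the components of $X$. It gives an alteration $f:Y\to X$, where $Y$ is a disjoint union of schemes as in 1.3. Let $\nu\in H^0(X)=H^0(X_s)$ be its degree. Embed $Y$ in $\mathbf P^r_X\subset Q=\mathbf P^r_P$. Since $X$ and $Y$ are regular, $Y\to\mathbf P^r_X$ is a regular immersion of codimension $r$.

The projection induces $h:Y^a\to X^a$. Locally, the ideal of $Y$ in $Q$ is $(g,g_1,\dots,g_r)$, and $Y^a$ is cut out in $\mathbf P^r\times X^a\times\mathbf A^r$ by the $r$ equations $aw_j=g_j$. Consequently:

- $h$ is a local complete intersection morphism of relative dimension $r$;
- on generic fibres, it is the projection $\mathbf P^r\times P_{\bar K}\to P_{\bar K}$;
- on special fibres, it is an affine bundle of rank $r$ over $Y_s\times\mathbf A^1$, followed by the proper map $f\times\mathrm{id}$.

The third property gives a morphism
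$$\theta:\mathbf Q_\ell\to R(f\times\mathrm{id})_*\mathbf Q_\ell=Rh_{s!}\mathbf Q_\ell[2r].$$
The first gives Gabber's trace $\mathrm{tr}:Rh_!\mathbf Q_\ell[2r]\to\mathbf Q_\ell$ on $X^a$, extending the usual trace on the generic fibre [Ri]. For $\alpha\in H^j(Y^a_s,\Psi)$, define $h_!\alpha\in H^j(X^a_s,\Psi)$ as the composite
$$\mathbf Q_\ell\xrightarrow{\theta}Rh_{s!}\mathbf Q_\ell[2r]\xrightarrow{\alpha}Rh_{s!}\Psi_{Y^a}[2r+j]\to\Psi(Rh_{\eta!}\mathbf Q_\ell)[2r+j]\xrightarrow{\mathrm{tr}}\Psi_{X^a}[j].$$
In the same way, $\theta$ and the special fibre of $\mathrm{tr}$ define a map $h_!:H^*(Y^a_s)\to H^*(X^a_s)$. Both maps satisfy the projection formula. They commute with $\mathrm{sp}$, because $\mathrm{tr}$ is defined on all of $X^a$.

We claim that
$$\iota^*h_!=f_*\iota^*,\tag{1.4.1}$$
where $f_*$ is the Gysin map of the generic fibres. To see this, restrict $h$ over $w=0$. We obtain a flat $\bar A$-scheme $Y_0$, whose generic fibre is $\mathbf P^r\times X_{\bar K}$ and whose special fibre is a vector bundle of rank $r$ over $Y_s$. The morphism $\theta$ restricts to the class of the zero section of this bundle.

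The regular immersion $Y_{\bar A}\to Y_0$ has a cycle class in $H^{2r}_Y(Y_0)$, compatible with restriction to both fibres [Ri]. So multiplication by $\theta$ on nearby cycles is multiplication by the class of $Y_{\bar K}$ in $\mathbf P^r\times X_{\bar K}$. Thus $\alpha|_{Y_0}\cup\theta$ is the Gysin image of $\iota^*\alpha$. Taking the trace to $X_{\bar K}$ gives (1.4.1).

The class $h_!(1)$ comes from $H^0(X^a_s)=H^0(X_s)$, and (1.4.1) shows that it equals $\nu$. Therefore
$$h_!h^*=\nu\tag{1.4.2}$$
on both $H^*(X^a_s)$ and $H(X^a)$.

**1.5. Proof of 1.1.** By (1.4.2), the map $\mathrm{sp}$ for $X$ is a direct summand of the map $\mathrm{sp}$ for $Y$. With 1.3, this proves (1).

Let $c>1$ and $\Gamma=G^{c-1}$. We have $f^*\iota^*=\iota^*h^*$. By 1.3 and (1.4.2), the right side is injective, with values in the $\Gamma$-invariants. As $f^*$ is injective and equivariant, the same holds for $\iota^*$ on $H(X^a)$.

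Conversely, let $\gamma\in H^*(X_{\bar K})^\Gamma$. By 1.3, $f^*\gamma=\iota^*\alpha$ for some $\alpha\in H(Y^a)$. Then $\iota^*h_!\alpha=f_*f^*\gamma=\nu\gamma$. This proves (2). ∎

## 2. Critical values and Bloch's class

**2.1. Lemma.** *Let $\mathscr F$ be a constructible complex on $\mathbf A^1_{\bar K}$ whose cohomology sheaves on $U_{\bar K}$ extend to lisse sheaves on $U_{\bar A}$. Put $r=\chi(\mathscr F_0)$ and $a_z=r-\chi(\mathscr F_z)$. Then $c\mapsto\chi(B_c,\mathscr F)$ is a step function, and*
$$\int_0^\infty\big(r-\chi(B_c,\mathscr F)\big)\,dc=\sum_{z\neq 0,\ v(z)>0}a_z\,v(z).$$

*Proof.* *Reduction to a cover.* The formula is additive in $\mathscr F$ and is clear for punctual sheaves. So let $\mathscr F=j_!\mathscr V$, with $\mathscr V$ lisse on $U_{\bar A}$. The reduction modulo $\ell$ of a lattice in $\mathscr V$ is trivialized by a finite étale Galois cover $\varphi$ of $U_{\bar A}$, with group $\Pi$.

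The complex $R\Gamma(B_c,j_!\varphi_*\mathbf Z_\ell)$ is perfect over $\mathbf Z_\ell[\Pi]$. The number $\chi(B_c,j_!\mathscr V)$ is the pairing of its character $\psi_c$ with the Brauer character of the reduction of $\mathscr V$. The character $\psi_c$ has integer values: an equivariant semistable model expresses it through finite sets, signs at the nodes, and the cohomology of curves over $k$.

A virtual character with rational values is determined linearly by its averages over cyclic subgroups. Hence $\chi(B_c,j_!\mathscr V)$ is a linear combination of the corresponding numbers for the intermediate covers, with coefficients independent of $c$. The same combination computes $r$ and the $a_z$, as one sees using the regular character. We may thus assume that $\mathscr F=\varphi_*\mathbf Q_\ell$, where $\varphi:V\to\mathbf A^1_{\bar K}$ is the normalization in a finite étale cover of $U_{\bar A}$. Then $r=\deg\varphi$, and $a_z$ is the degree of the ramification divisor above $z$.

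*The case of a cover.* Choose $a\in\bar A$ such that $\varphi$ splits over $B_{c_\infty}$, where $c_\infty=v(a)>0$. Over a finite extension of $A$, choose a regular strictly semistable model $\mathscr C$ of the compactification of $V$ on which $t$ and $t/a$ define morphisms to $\mathbf P^1$. We may assume that the zeros and poles of $\omega=dt/t$ are rational.

For a component $Z$ of $\mathscr C_s$, with valuation $v_Z$ extending $v$, put
$$c(Z)=\min(c_\infty,v_Z(t))-\min(0,v_Z(t)).$$
The divisor $C=\sum c(Z)Z$ is proportional to the difference of the two pullbacks of $\mathscr O(1)$. So $C\cdot Z=0$ unless $Z$ dominates the special fibre of one of the two projective lines.

Let $W$ be the vertical part of the divisor of $\omega$, viewed as a rational section of the dualizing sheaf. Along a component that dominates one of the two lines, the cover is generically étale, so $\omega$ is a generator. Hence $C\cdot W=0$.

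Let $Z^\circ$ be $Z$ with the nodes removed. By adjunction,
$$-W\cdot Z=\chi(Z^\circ)+\sum_{y\to Z}\mathrm{ord}_y\,\omega,$$
the sum being over the points $y$ that specialize to $Z$. Therefore
$$0=\sum_Zc(Z)(-W\cdot Z)=\int_0^{c_\infty}\sum_{c(Z)>c}\Big(\chi(Z^\circ)+\sum_{y\to Z}\mathrm{ord}_y\,\omega\Big)dc .$$
Suppose $c$ differs from all the $c(Z)$. Then $\varphi^{-1}(B_c)$ consists of the tubes of the $Z^\circ$ with $c(Z)>c$, together with annuli. The integrand is thus $\chi(B_c,\mathscr F)-r+\sum_{z\in B_c}a_z$. This expression vanishes for $c>c_\infty$, and the lemma follows. ∎

**2.2. Proof of Theorem 0.3.** The decomposition theorem [BBD] gives $Rg_{\bar K*}\mathbf Q_\ell\simeq\bigoplus\mathscr F^i[-i]$. Here $\mathscr F^i$ is the sum of $j_*(R^ig_*\mathbf Q_\ell|_{U})$ and of a punctual sheaf, placed in degree $1$ and supported outside $U$. Lemma 2.1 applies to $\mathscr F^i$. Denote its invariants by $r^i$ and $a_z^i$.

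The vanishing cycles of $\mathscr F^i$ at $z$ lie in degree $0$. By proper base change, $a^i_z$ is therefore the dimension of the $i$-th cohomology of the vanishing cycles of $g_{\bar K}$ at $z$.

The Barannikov–Kontsevich theorem says that $a^i_z$ is also the dimension of the generalized $z$-eigenspace of $t$ on $H^{i+1}(P_{\bar K},(\Omega^\bullet,dg\wedge))$. It is usually stated after summing over $z$ [Sab], so we recall why it holds for each $z$. By Saito's strictness theorem for projective direct images [Sai, 5.3.1], the graded module of $\mathscr H^{i-n}g_+\mathscr O$ is, away from the zero section $\xi=0$ of the cotangent bundle, equal to $H^{i+1}(\Omega^\bullet,dg\wedge)[\xi^{\pm1}]$. And for a regular holonomic module on a curve, the multiplicity of the cotangent line at $z$ is the dimension of the vanishing cycles at $z$.

Since $J^{i+1}\otimes\bar K$ is the sum of the generalized eigenspaces with $v(z)>0$, Lemma 2.1 gives
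$$v\big(\det(t\mid J^{i+1}\otimes K)\big)=\int_0^\infty\big(r^i-\chi(B_c,\mathscr F^i)\big)\,dc.\tag{2.2.1}$$

Proper direct images commute with analytification [Hu, §3.7], so $R\Gamma(T_c)=\bigoplus R\Gamma(B_c,\mathscr F^i)[-i]$. The complex $R\Gamma(B_c,\mathscr F^i)$ lies in degrees $0$ and $1$, and its $H^0$ injects into the stalk at $0$. Hence the integrand in (2.2.1) is the dimension of $H^i$ of the cone of $R\Gamma(T_c)\to R\Gamma(X_{\bar K})$.

By 1.1, this dimension is $\dim\Phi^i$ for $c<1$. For $c>1$ it is the codimension of the $G^{c-1}$-invariants in $H^i(X_{\bar K})$. The integral thus equals $\dim\Phi^i+\mathrm{Sw}\,H^i(X_{\bar K})$. Finally, $\mathrm{Sw}\,H^i(X_{\bar K})=\mathrm{Sw}\,\Phi^i$, because $G$ acts trivially on $H^*(X_s)$. ∎

**2.3. Proof of Corollary 0.4.** The sheaf $\Omega^1_{X/A}$ is resolved by $dg:\mathscr O_X\to\Omega^1_{P/A}|_X$. Illusie's computation of derived exterior powers, recalled in [Or, §1], gives
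$$\mathsf L\Lambda^{n+1}\Omega^1_{X/A}\simeq(\Omega^\bullet_{P/A},dg\wedge)|_X[n+1].$$
We obtain exact sequences
$$0\to J^{i+1}/tJ^{i+1}\to H^{i-n}(X,\mathsf L\Lambda^{n+1}\Omega^1_{X/A})\to\ker(t\mid J^{i+2})\to0.$$
The left term has length $v(\det(t\mid J^{i+1}\otimes K))+\varepsilon^{i+1}$, which proves the formula.

The kernel of $H^i(X_{\bar K})\to\Phi^i$ consists of $G$-invariants. So the Artin conductor of $H^i(X_{\bar K})$ is at most $\mathrm{dimtot}\,\Phi^i$. ∎

## 3. Compactification

From now on $(X,x)$ is as in 0.5. We use a variant of Orgogozo's compactification in which the singularity becomes a member of a pencil.

**3.1. Proposition.** *There is a polynomial $F\in A[x_1,\dots,x_N]$, of degree $D\geq2$ prime to $p$, such that:*

1. *the henselization of $V(F)$ at the origin of the special fibre is $A$-isomorphic to $X_{(x)}$;*
2. *the leading form $F_D$ defines a smooth $A$-scheme $H\subset\mathbf P^{N-1}_A$;*
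3. *$V(F)\otimes k$ is smooth away from the origin.*

*Proof.* A regular system of parameters at $x$ defines a map to $\mathbf A^N_A$ that is unramified at $x$. It presents $X_{(x)}$ as a hypersurface in the henselization of affine space. By finite determinacy [Or, §2], there is an integer $\lambda$ such that the equation may be changed by any element of $(\pi,x_1,\dots,x_N)^\lambda$. Choose a polynomial equation $F_0$, and an integer $D>\max(\lambda,\deg F_0)$ prime to $p$.

The polynomials of degree at most $D$ in $(x_1,\dots,x_N)^\lambda$ realize all $1$-jets at every nonzero point of $\mathbf A^N_k$. Having a singular zero at a given such point therefore imposes $N+1$ conditions. They also realize all leading forms. So it suffices to add to $F_0$ a lift of a general polynomial of this kind. ∎

**3.2.** Let $\tilde F$ be the homogenization of $F$. Let $P\subset\mathbf P^N\times\mathbf A^1$ be the hypersurface $\tilde F=tx_0^D$, and let $g$ be the projection to $\mathbf A^1$. Then $P$ is the union of $\mathbf A^N$ and $H\times\mathbf A^1$, and $g$ is smooth along the latter. So $P$ is smooth over $A$.

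Since $p\nmid D$, the partial derivatives of $F_D$ form a regular sequence modulo $\pi$. The critical scheme of $g$ is thus finite and flat over $A$, of rank $M=(D-1)^N$.

We replace $X$ by $g^{-1}(0)$, which is regular and is smooth away from the origin. We are then in the situation of 0.2, with $\Phi^n=\Phi$. We have $J^j=0$ for $j\ne N$, while $J^N$ is free over $A$ and $J^N/tJ^N\simeq T$. Theorem 0.3 gives $\Phi^i=0$ for $i\neq n$, and it recovers the Deligne–Milnor formula:
$$\sum\beta_i=\mathrm{length}\,T.\tag{3.2.1}$$

The smooth affine hypersurface $V(F)_{\bar K}$ is transversal to the hyperplane at infinity, so its Euler characteristic is $1+(-1)^nM$. Hence $\chi(X_{\bar K})-\chi(P_{\bar K})=(-1)^nM$. By 1.1 we obtain, for rational $c>0$ different from $1$,
$$(-1)^n\big(\chi(T_c)-\chi(P_{\bar K})\big)=M-\#\{i:\beta_i\ge c\}.\tag{3.2.2}$$

## 4. Proof of Theorem 0.6

We first produce convergent solutions from (3.2.2). A count of lengths then shows that their radii cannot be any larger.

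**4.1. A basis of $\mathscr G$.** Write $\Omega^\bullet=\Omega^\bullet_{A[x]/A}$. Give $x_i$ and $dx_i$ weight $1$, and give $y$ weight $-D$. The complex $(\Omega^\bullet,dF_D\wedge)$ has cohomology only in degree $N$, and this cohomology is free of rank $M$. Choose homogeneous forms $\omega_1,\dots,\omega_M$, of weights $w_1,\dots,w_M$, representing a basis.

Filter by the degree in $x$. We find that the $\omega_i$ are a basis of $\Omega^N/dF\wedge\Omega^{N-1}$. We also find that $(\Omega^\bullet[y^{\pm1}],d+y\,dF\wedge)$ has cohomology only in degree $N$, free over $A[y^{\pm1}]$ on the $\omega_i$.

A form is expressed in this basis by repeated use of the relation $dF\wedge\eta=-y^{-1}d\eta$. This process does not increase weights. In particular,
$$t(y^j\omega_i)=j\,y^{j-1}\omega_i+\sum_{h\ge0}y^{j-h}C_h\omega_i,\tag{4.1.1}$$
for finitely many endomorphisms $C_h$ of $\bigoplus A\omega_i$. Here $C_0$ is multiplication by $F$ on $\Omega^N/dF\wedge\Omega^{N-1}$, so $\mathrm{coker}\,C_0\simeq T$.

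Apply $d+y\,dF\wedge$ to the contraction of $\omega_i$ with the Euler vector field. This shows that $F\omega_i=-(w_i/D)y^{-1}\omega_i$ modulo terms of lower weight. Writing $w=w_i-jD$ for the weight of $y^j\omega_i$, we get
$$t(y^j\omega_i)=-\frac wD\,y^{j-1}\omega_i+(\text{terms of weight}<w+D).\tag{4.1.2}$$

**4.2. Lemma.** *For every $\rho\ge0$, we have $\dim\mathrm{Sol}_\rho\ge M-\#\{i:\beta_i>\rho\}$.*

*Proof.* We use the following comparison. For a smooth, separated, quasi-compact rigid variety over $K$, overconvergent de Rham cohomology is finite-dimensional and has the same Euler characteristic as $\ell$-adic cohomology. Indeed, the rigid motive of the variety is dualizable [Ay], and both cohomologies are monoidal realizations [Ve, LV, BV]. Both Euler characteristics therefore equal the trace of the identity in $\mathrm{End}(\mathbf 1)=\mathbf Q$.

Let $\mathscr K=g_+\mathscr O_{P_K}$, a bounded complex of holonomic $\mathscr D$-modules. It is self-dual because $g$ is proper. Hence, for a $\mathscr D$-module $\mathscr R$ flat over $K[t]$,
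$$R\mathrm{Hom}_{\mathscr D}(\mathscr K,\mathscr R)\simeq R\Gamma(P_K,\Omega^\bullet\otimes_{K[t]}\mathscr R)[n].$$
For $\mathscr R=K[t]$, the right side is the shifted de Rham cohomology of $P_K$.

Let $\mathscr O_c\subset K[[t]]$ be the ring of series converging on some disc strictly larger than $B_c$. For $\mathscr R=\mathscr O_c$, the right side is the shifted overconvergent de Rham cohomology of $T_c$. This follows from GAGA for $g$ over the discs $B_{c'}$ with $c'<c$, by passing to the limit. By (3.2.2), the complex $R\mathrm{Hom}_{\mathscr D}(\mathscr K,\mathscr O_c/K[t])$ thus has finite-dimensional cohomology, with Euler characteristic $M-\#\{i:\beta_i\ge c\}$.

The operator $\partial_t$ is bijective on $\mathscr O_c/K[t]$, so we may replace $\mathscr K$ by $\mathscr K[\partial_t^{-1}]$. The cone of $\mathscr K\to F_+\mathscr O_{\mathbf A^N_K}$ comes from $H\times\mathbf A^1$. Its cohomology modules are sums of copies of $K[t]$, and they vanish when $\partial_t$ is inverted. Hence $\mathscr K[\partial_t^{-1}]=\mathscr G$, by 4.1.

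As $\mathscr D$ has global dimension one, the complex $R\mathrm{Hom}_{\mathscr D}(\mathscr G,\mathscr O_c/K[t])$ lies in degrees $0$ and $1$. Therefore
$$\dim\mathrm{Hom}_{\mathscr D}(\mathscr G,\mathscr O_c/K[t])\ge M-\#\{i:\beta_i\ge c\}.$$
As $c$ decreases to $\rho$, these finite-dimensional spaces decrease, and their intersection is $\mathrm{Sol}_\rho$. ∎

**4.3. Lemma.** *Every solution lies in some $\mathrm{Sol}_\rho$. Let $\varphi_1,\dots,\varphi_m$ be linearly independent solutions, with $\varphi_\alpha\in\mathrm{Sol}_{\rho_\alpha}$. For an integer $d\ge1$, put $c=d+e/(p-1)$. Then*
$$\mathrm{length}(T/\pi^dT)+\sum_\alpha\max(0,c-\rho_\alpha)\le Mc .$$

*Proof.* *Solutions as linear forms.* Let $\varphi\in\mathrm{Sol}$, and represent $\varphi(\omega_i)$ by $\sum_jc_{ij}t^j$. For $j\ge0$, put
$$\lambda_\varphi(y^j\omega_i)=(-1)^j\,j!\,c_{ij}.$$
Compare the coefficients of $t^j$ in $\varphi(t\omega_i)=t\varphi(\omega_i)$, using $y=-\partial_t$ and (4.1.1). This gives
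$$\lambda_\varphi\big(t(y^j\omega_i)\big)=0\qquad(j\gg0).\tag{4.3.1}$$
This is a recurrence with coefficients in $A$, whose leading matrix $C_0$ is invertible over $K$. So the $c_{ij}$ grow at most exponentially. Since the $\omega_i$ generate $\mathscr G$ over $K[\partial_t^{\pm1}]$, the first assertion follows. For the same reason, $\varphi=0$ if the $c_{ij}$ vanish for large $j$.

*A finite module.* Put $a=\pi^d$. Let $\Lambda\subset\mathscr G$ be the $A$-module with basis $(ay)^j\omega_i$, for $j\in\mathbf Z$. Let $\Lambda_w$ be the span of the basis vectors of weight at most $w$. By 4.1, $t\Lambda_w\subset\Lambda_{w+D}$. Fix $w\ll0$, and for $r\geq 1$ put
$$Q_r=\mathrm{coker}\big(t:\Lambda_w/\Lambda_{w-rD}\to\Lambda_{w+D}/\Lambda_{w+D-rD}\big).$$

Source and target have rank $rM$, and the map is triangular by (4.1.2). Its diagonal entries are $-aw'/D$, where $w'$ runs through $M$ arithmetic progressions, each consisting of $r$ nonzero integers with difference $D$. Since $p\nmid D$,
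$$\mathrm{length}\,Q_r=rMc+O(\log r).\tag{4.3.2}$$

By (4.1.1), the operator $t$ acts on $\Lambda/a\Lambda$ as $C_0$ on each level $j$ separately. The target contains $r-O(1)$ complete levels. Hence
$$\mathrm{length}(Q_r/aQ_r)\ge r\cdot\mathrm{length}(T/aT)-O(1).\tag{4.3.3}$$

*Large cyclic quotients.* Discard the $\varphi_\alpha$ with $\rho_\alpha\ge c$. For the others,
$$v\big(\lambda_{\varphi_\alpha}((ay)^j\omega_i)\big)\ge j(c-\rho_\alpha)-o(j).$$
After rescaling, the $\lambda_{\varphi_\alpha}$ therefore define a map $\Lambda_{w+D}\to\bigoplus_\alpha A$. Its cokernel has finite length, by linear independence. It kills $t\Lambda_w$ by (4.3.1), provided $w$ was chosen small enough. So it induces maps
$$Q_r\to\bigoplus_\alpha A/\pi^{n_\alpha},\qquad n_\alpha=r(c-\rho_\alpha)-o(r),$$
whose cokernels have bounded length. Consequently
$$\mathrm{length}(aQ_r)\ge r\sum_\alpha(c-\rho_\alpha)-o(r).\tag{4.3.4}$$
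Add (4.3.3) and (4.3.4), compare with (4.3.2), divide by $r$, and let $r$ tend to infinity. ∎

**4.4. Conclusion.** Lemma 4.2 gives $\dim\mathrm{Sol}\ge M$. Lemma 4.3, with $d$ large, gives $\dim\mathrm{Sol}\le M$.

Choose a basis adapted to the filtration $(\mathrm{Sol}_\rho)_{\rho\geq0}$, and let $\rho_1\ge\dots\ge\rho_M\geq0$ be the corresponding jumps. By 4.2, we have $\rho_\alpha\le\beta_\alpha$ for $\alpha\le b$, and $\rho_\alpha=0$ for $\alpha>b$. By 4.3, for every integer $d\ge1$,
$$\sum_j\min(m_j,d)\le\sum_{\alpha\le b}\min\Big(\rho_\alpha,\ d+\frac e{p-1}\Big).\tag{4.4.1}$$
Taking $d$ large and using (3.2.1), we find
$$\mathrm{length}\,T\le\sum\rho_\alpha\le\sum\beta_\alpha=\mathrm{length}\,T.$$
Hence $\rho_\alpha=\beta_\alpha$ for all $\alpha\le b$, which is Theorem 0.6.

Inequality (4.4.1) is now that of Corollary 0.7 for integers $d\geq1$, and the case $d=0$ is trivial. It extends to real $d$, because the left side is affine between consecutive integers and the right side is concave. If $\pi^mT=0$, take $d=m$. The left side is then $\sum\beta_i$, which forces $\beta_i\le m+e/(p-1)$ for every $i$. ∎
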